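# A short proof of the existence of undercompressive waves for the non-local KdV–Burgers equation with cubic flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Achleitner, Cuesta and Diez-Izagirre on undercompressive travelling waves of a KdV–Burgers equation with cubic flux and fractional diffusion. Volterra's energy for systems with memory is a Lyapunov function for the profile equation. With it, the shooting argument needs no analysis of blow-up, no singular perturbation theory and no linearisation at the middle equilibrium.

## 1. Introduction

Let $0<\alpha<1$ and $\tau>0$, and consider

$$
\partial_tu+\partial_xu^3=\partial_xDu+\tau\partial_x^3u,\qquad Du(x)=\frac1{\Gamma(1-\alpha)}\int_{-\infty}^x\frac{u'(y)}{(x-y)^\alpha}\,dy .
$$

Given states $\phi_\pm$, put $c=\phi_+^2+\phi_+\phi_-+\phi_-^2$, $\phi_c=-(\phi_++\phi_-)$, and

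$$
h(p)=p^3-\phi_-^3-c(p-\phi_-)=(p-\phi_+)(p-\phi_c)(p-\phi_-).
$$

The problem for a travelling wave $u=\phi(x-ct)$ from $\phi_-$ to $\phi_+$ is

$$
\tau\phi''+D\phi=h(\phi),\qquad \phi(-\infty)=\phi_-,\qquad \phi(+\infty)=\phi_+ . \tag{1}
$$

**Theorem.** *Suppose that $\phi_+<\phi_c<\phi_-$ and $\phi_++\phi_->0$. Then there is $\tau>0$ for which (1) has a solution in $C_b^3(\mathbb R)$. For every $\tau>0$, problem (1) has at most one solution in $C_b^3(\mathbb R)$, up to translation.*

### Previous results

For ordinary diffusion, undercompressive waves were found by Jacobs, McKinney and Shearer [7]. For fractional diffusion and quadratic flux, travelling waves were constructed by Achleitner, Hittmeir and Schmeiser [3] when $\tau=0$, and by Achleitner, Cuesta and Hittmeir [2] when $\tau>0$. An assumption in those papers was removed by Cuesta and Achleitner [4].

For the cubic flux, the existence of a $\tau$ with a unique wave is the main theorem of Achleitner, Cuesta and Diez-Izagirre [1, Theorem 1.1]. Theirs is the only proof I know of. Uniqueness of $\tau$ is left open in [1] and is not addressed here.

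### What is new

The contribution is the proof. It uses no result from [1]–[4], only textbook analysis. The two proofs compare as follows.

| Step | In [1] | Here |
|---|---|---|
| Small $\tau$ | Modified flux, comparison with the $\tau=0$ wave, and asymptotics of a fundamental solution (§4, Appendices B and C, and [2, Theorem 9]) | One convolution (Lemma 4) |
| Closing the shooting argument | Variation of constants at $\phi_c$, combined with the blow-up rate | An energy barrier (§5) |
| Unbounded solutions | Non-oscillation, finite blow-up and its rate (Lemmas 2.5, 2.6) | Not needed |
| Large $\tau$ | A separate argument (Lemma 3.1) | $\tau=\infty$ is an ordinary parameter value |
| Convergence of bounded solutions | Quoted from [2] | Proved (Lemma 3) |
| The solution leaving $\phi_-$ | Quoted from [2, 4], with uniqueness among profiles in $\phi_-+H^2(-\infty,0)$ | Proved, with no decay rate assumed (§4) |

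Three ideas come from [1]: shooting in $\tau$, rescaling by $\sqrt\tau$, and bounding a solution by evaluating the equation at its minimum. The resulting bound uses an estimate for $\phi'$, contained in (8) below, which was obtained differently in [2]. The energy is the classical Graffi–Volterra free energy [8], written in Dafermos's history variable [5]; see [6, §2] for its history. Section 4 is a version of the Lyapunov–Perron method.

## 2. Preliminaries

Replace $\phi(x)$ by $\phi(\sqrt\tau\,x)$ and put $\varepsilon=\tau^{-\alpha/2}$. The equation becomes

$$
\phi''+\varepsilon D\phi=h(\phi). \tag{2}
$$

We study it for all $\varepsilon\ge0$, including $\varepsilon=0$. Define

$$
W(p)=\int_{\phi_-}^ph=\tfrac14(p-\phi_-)^2\big((p+\phi_-)^2+2\phi_+\phi_c\big).
$$

The hypotheses give $-\phi_-<\phi_+<\phi_c<0$. Hence $W(p)>0$ for $p\ne\phi_-$.

**The operator.** Write

$$
N_x(u)=\sup_{y\le x}\big(|u(y)|+|u'(y)|\big),\qquad \delta u(x,s)=u(x)-u(x-s),\qquad k(s)=\frac{\alpha\, s^{-1-\alpha}}{\Gamma(1-\alpha)} .
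$$

If $u\in C^1$ and $N_x(u)<\infty$, integration by parts gives the Marchaud formula

$$
Du(x)=\int_0^\infty\delta u(x,s)\,k(s)\,ds. \tag{3}
$$

We have $|\delta u(x,s)|\le2N_x(u)\min(s,1)$, and $\min(s,1)k(s)$ is integrable. Therefore

$$
|Du(x)|\le C_\alpha N_x(u). \tag{4}
$$

The same majorant justifies all uses of dominated convergence below. In particular, $Du$ is continuous, and $(Du)'=Du'$ when $u\in C_b^2$. Also, if $u\in C_b^1$ and $\delta u(x,s)\to0$ for each $s$ as $x\to+\infty$ or $x\to-\infty$, then $Du(x)\to0$ in that limit. By Fubini's theorem, $D$ commutes with convolution.

We will also use the following consequence of Taylor's formula:

$$
|u'(x)|\le s^{-1}|\delta u(x,s)|+s\sup_{y\le x}|u''(y)|\qquad(s>0). \tag{5}
$$

**Forward continuation.** By a *solution* of (2) we mean a $C^2$ solution on an interval unbounded to the left, with $(\phi,\phi',\phi'')\to(\phi_-,0,0)$ at $-\infty$. Continuing a solution past $x_0$ amounts to solving

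$$
\phi(x)=\phi(x_0)+\phi'(x_0)(x-x_0)+\int_{x_0}^x(x-y)\big(h(\phi)-\varepsilon D\phi\big)(y)\,dy,
$$

with $\phi$ kept fixed on $(-\infty,x_0]$. By (4), the right side is a contraction in the norm $N_{x_0+\ell}$ on the set of $C^1$ extensions with $N_{x_0+\ell}(\phi)\le N_{x_0}(\phi)+1$. Here $\ell>0$ depends only on bounds for $\varepsilon$ and $N_{x_0}(\phi)$. So each solution has a unique maximal continuation to an interval $(-\infty,T)$, and $T=\infty$ if $\phi$ and $\phi'$ stay bounded.

For two solutions $\phi,\tilde\phi$ with parameters $\varepsilon,\tilde\varepsilon$, estimate (4) and Gronwall's inequality give

$$
N_x(\phi-\tilde\phi)\le\big(N_{x_0}(\phi-\tilde\phi)+|\varepsilon-\tilde\varepsilon|\big)e^{C(x-x_0)}\qquad(x\ge x_0). \tag{6}
$$

Here $C$ depends only on bounds for the parameters and for $N_x(\phi)$ and $N_x(\tilde\phi)$. Consequently, if $\phi$ exists up to $x$ and the bracket in (6) is small, then $\tilde\phi$ also continues up to $x$, and $N_x(\phi-\tilde\phi)$ is small.

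## 3. The energy and its consequences

In this section, constants depend only on $\alpha$ and $\phi_\pm$. For a solution $\phi$, define

$$
Q(x)=\frac12\int_0^\infty\delta\phi(x,s)^2\,k(s)\,ds,\qquad E=\tfrac12(\phi')^2-W(\phi)+\varepsilon Q .
$$

**Lemma 1.** *Every solution satisfies*

$$
E'(x)=-\frac\varepsilon2\int_0^\infty\delta\phi(x,s)^2\,|k'(s)|\,ds \tag{7}
$$

*and*

$$
\tfrac12(\phi')^2-W(\phi)\le E\le0. \tag{8}
$$

*A nonconstant solution never takes the value $\phi_-$.*

*Proof.* Since $\partial_x\delta\phi=\phi'(x)-\partial_s\delta\phi$, we have

$$
Q'=\phi'D\phi-\frac12\int_0^\infty\partial_s\big((\delta\phi)^2\big)\,k\,ds=\phi'D\phi+\frac12\int_0^\infty(\delta\phi)^2\,k'\,ds .
$$

There are no boundary terms, because $(\delta\phi)^2k$ is $O(s^{1-\alpha})$ at $0$ and $O(s^{-1-\alpha})$ at infinity. Together with (2) and $k'<0$, this gives (7). Dominated convergence gives $E(-\infty)=0$, and (8) follows.

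Suppose that $\phi(x_0)=\phi_-$. Then $E(x_0)\le0$ forces $\phi'(x_0)=0$ and $\varepsilon Q(x_0)=0$. Hence $\phi\equiv\phi_-$ on $(-\infty,x_0]$. This follows from $Q(x_0)=0$ if $\varepsilon>0$, and from ODE uniqueness if $\varepsilon=0$. By uniqueness of continuation, $\phi$ is constant. ∎

An **orbit** is a maximal solution with $\phi<\phi_-$ at some point, and hence at every point. If $\varepsilon>0$, then $E$ is strictly decreasing along an orbit, by (7).

The loss of energy controls the local oscillation

$$
\omega(x)=\max_{[x-1,x]}\phi-\min_{[x-1,x]}\phi .
$$

**Lemma 2.** *If a solution satisfies $|\phi'|\le K$ on $[x-1,x]$, then*

$$
\varepsilon\,\omega(x)^4\le CK^2\big(E(x-1)-E(x)\big).
$$

*Proof.* We may assume $\omega=\omega(x)>0$. Since $\omega\le K$, we can choose two subintervals of $[x-1,x]$ of length $\omega/(4K)$, one containing a maximum point and the other a minimum point. Values of $\phi$ on the first exceed values on the second by at least $\omega/2$.

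Integrate (7) over the later subinterval, keeping only the increments that start in the earlier one. Since $|k'(s)|\ge|k'(1)|$ for $s\le1$, we get

$$
E(x-1)-E(x)\ge\frac\varepsilon2\,|k'(1)|\Big(\frac\omega2\Big)^2\Big(\frac\omega{4K}\Big)^2. \qquad ∎
$$

**Lemma 3.** *Let $\phi$ be a bounded orbit. Then $\varepsilon>0$ and $\phi\in C_b^3(\mathbb R)$. There is $p\in\{\phi_+,\phi_c\}$ such that $\phi\to p$ and $E\to-W(p)$ at $+\infty$. Moreover, for a constant $B$ independent of $\varepsilon$,*

$$
\|\phi\|_\infty\le\max(\phi_-,B\varepsilon). \tag{9}
$$

*Proof.* By (8), $\phi'$ is bounded, so $\phi$ is defined on $\mathbb R$. Equation (2) and estimate (4) give first $\phi\in C_b^2$ and then, after differentiation, $\phi\in C_b^3$.

If $\varepsilon=0$, then $E\equiv0$, so $\phi'=-\sqrt{2W(\phi)}$. This contradicts boundedness, because $W>0$ below $\phi_-$. Thus $\varepsilon>0$.

The energy is strictly decreasing and bounded below, so it has a finite negative limit at $+\infty$. Lemma 2 gives $\omega(x)\to0$. Hence $\delta\phi(x,s)\to0$ for every $s$, and so $D\phi\to0$ and $Q\to0$. Applying (5) with arbitrarily small $s$, first to $\phi$ and then to $\phi'$, gives $\phi'\to0$ and $\phi''\to0$.

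By (2), $h(\phi)\to0$. The zeros of $h$ are isolated, so $\phi$ converges to one of them, say $p$. Then $-W(p)=\lim E<0$, which excludes $p=\phi_-$.

Finally, suppose that $M=\|\phi\|_\infty>\phi_-$. Since $\phi<\phi_-$ and both limits of $\phi$ exceed $-\phi_-$, the function $\phi$ attains the minimum value $-M$ at some $x_0$. By (8), $N_{x_0}(\phi)\le CM^2$. Also $M^3\le-Ch(-M)$, because all zeros of the cubic $h$ exceed $-\phi_-$. As $\phi''(x_0)\ge0$, equation (2) and estimate (4) give

$$
M^3\le-Ch(-M)\le-C\varepsilon D\phi(x_0)\le B\varepsilon M^2 .
$$

This proves (9). ∎

**Lemma 4.** *If $\varepsilon$ is large enough, every orbit stays above $\phi_+$ and is therefore bounded.*

*Proof.* Suppose that an orbit reaches $\phi_+$, for the first time at $x=0$, say. On $(-\infty,0]$ we have $\phi_+\le\phi\le\phi_-$. By (8), $|\phi'|$ and $|E|$ are bounded there independently of $\varepsilon$. Lemma 2 gives

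$$
\omega(x)\le\eta:=C\varepsilon^{-1/4}\qquad(x\le0).
$$

Fix $\rho\in C_c^\infty(0,1)$ with $\rho\ge0$ and $\int\rho=1$. For $x\le0$ put $u(x)=(\rho*\phi)(x)$, which is an average of $\phi$ over $[x-1,x]$. Then $|u(x)-\phi(y)|\le\eta$ for $y\in[x-1,x]$. Since $\int\rho''=0$, it follows that

$$
|u''|=|\rho''*\phi|\le C\eta,\qquad|\rho*h(\phi)-h(u)|\le C\eta .
$$

Convolving (2) with $\rho$ therefore gives

$$
h(u)\le\varepsilon Du+C\eta\qquad\text{on }(-\infty,0]. \tag{10}
$$

Let $m=(\phi_++\phi_c)/2$, so that $h(m)>0$. For large $\varepsilon$ we have $u(0)\le\phi_++\eta<m$, whereas $u(-\infty)=\phi_->m$. Let $x_1$ be the first point where $u=m$. Then $\delta u(x_1,s)\le0$ for all $s>0$, so $Du(x_1)\le0$ by (3). Now (10) gives $h(m)\le C\varepsilon^{-1/4}$, which is false for large $\varepsilon$. ∎

## 4. Existence and uniqueness of the orbit

Let $X$ be the space of $C^2$ functions on $(-\infty,0]$ that tend to $0$ at $-\infty$ together with their first two derivatives. Let $Y$ be the space of continuous functions on $(-\infty,0]$ that tend to $0$ at $-\infty$. Give them the $C_b^2$ norm and the supremum norm, respectively. Put

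$$
Lw=w''+\varepsilon Dw-aw,\qquad a=h'(\phi_-)>0 .
$$

By §2, $L:X\to Y$ is bounded. In this section, constants may depend on $\varepsilon$.

**Lemma 5.** *For each $\varepsilon\ge0$, the map $w\mapsto(Lw,w(0))$ is an isomorphism from $X$ onto $Y\times\mathbb R$.*

*Proof.* **The symbol.** For $\operatorname{Re}z\ge0$ we have $\int_0^\infty(1-e^{-zs})k(s)\,ds=z^\alpha$, with the principal branch. Hence $Le^{zx}=P(z)e^{zx}$, where $P(z)=z^2+\varepsilon z^\alpha-a$. Consider

$$
z^{-\alpha}P(z)=z^{2-\alpha}+\varepsilon-az^{-\alpha}.
$$

For nonreal $z$ in the closed right half-plane, its imaginary part has the strict sign of $\operatorname{Im}z$. On $(0,\infty)$ it increases from $-\infty$ to $\infty$ with positive derivative. Also $P(0)\ne0$. So $P$ has exactly one zero $\lambda$ in the closed right half-plane, and this zero is positive and simple.

**The Green function.** Let

$$
g(\nu)=\frac1{P(i\nu)},\qquad G(x)=\frac1{2\pi}\int_{\mathbb R}e^{i\nu x}g(\nu)\,d\nu .
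$$

Then $G$ is real and bounded. Since $|P(z)|\sim|z|^2$ at infinity, we may close the contour to the right and obtain

$$
G(x)=-e^{\lambda x}/P'(\lambda)\qquad(x<0). \tag{11}
$$

The function $g$ is continuous, and $g'$ is $O(|\nu|^{\alpha-1})$ at $0$ and $O(|\nu|^{-3})$ at infinity. Thus $g'\in L^1\cap L^q$ with $q=1+\alpha\in(1,2)$. The Hausdorff–Young inequality gives $xG\in L^{q/(q-1)}$. Since $1/x\in L^q(|x|>1)$, Hölder's inequality gives $G\in L^1(\mathbb R)$.

Taking Fourier transforms shows that $G*Lv=v$ for $v\in C_c^\infty(\mathbb R)$. By (4) and density, this holds for every $v\in C^2(\mathbb R)$ such that $v,v',v''$ vanish at $\pm\infty$.

**An estimate.** Extend $w\in X$ to such a function $v$. On $(-\infty,0]$ we have $Lv=Lw$, because $D$ depends only on the past. By (11), there is a constant $A$ such that

$$
w(x)=(G*Lv)(x)=\int_{-\infty}^0G(x-y)\,Lw(y)\,dy+Ae^{\lambda x}\qquad(x\le0).
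$$

Setting $x=0$ bounds $A$, and we obtain $\|w\|_\infty\le|w(0)|+2\|G\|_{L^1}\|Lw\|_\infty$. By (4),

$$
\|w''\|_\infty\le\|Lw\|_\infty+C\big(\|w\|_\infty+\|w'\|_\infty\big).
$$

Using (5) with small $s$ to absorb $\|w'\|_\infty$, we conclude that

$$
\|w\|_X\le C\big(\|Lw\|_\infty+|w(0)|\big).
$$

So the map is injective and has closed range.

**Surjectivity.** For $f\in C_c^\infty(\mathbb R)$, the function $w=G*f+Ae^{\lambda x}$ belongs to $X$ and satisfies $Lw=G*Lf=f$. A suitable $A$ gives any prescribed value of $w(0)$. The range is therefore dense, and hence equals $Y\times\mathbb R$. ∎

**Lemma 6.** *For each $\varepsilon\ge0$ there is exactly one orbit $\phi_\varepsilon$, up to translation. Given $\varepsilon_0\ge0$, the translates can be chosen with the following property. If $\phi_{\varepsilon_0}$ is defined at $x$, then so is $\phi_\varepsilon$ for $\varepsilon$ near $\varepsilon_0$, and both $\phi_\varepsilon(x)$ and its energy $E_\varepsilon(x)$ are continuous in $\varepsilon$ at $\varepsilon_0$.*

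*Proof.* Consider the equations

$$
w''+\varepsilon Dw-h(\phi_-+w)=0,\qquad w(0)+b=0. \tag{12}
$$

Their left sides define a smooth map of $(\varepsilon,b,w)\in\mathbb R^2\times X$ into $Y\times\mathbb R$. At $(\varepsilon_0,0,0)$ this map vanishes, and its derivative in $w$ is the isomorphism of Lemma 5. By the implicit function theorem, there are $r,\beta>0$ such that, for $|\varepsilon-\varepsilon_0|<\beta$ and $|b|<\beta$, problem (12) has exactly one solution with $\|w\|_X<r$. This solution depends continuously on $(\varepsilon,b)$.

Fix $b\in(0,\beta)$. For $\varepsilon\ge0$ near $\varepsilon_0$, the maximal continuation of $\phi_-+w$ is an orbit $\phi_\varepsilon$. By (6), it is defined at $x$ for $\varepsilon$ close to $\varepsilon_0$, and $N_x(\phi_\varepsilon-\phi_{\varepsilon_0})\to0$ as $\varepsilon\to\varepsilon_0$. Hence $\phi_\varepsilon(x)$ and $E_\varepsilon(x)$ converge as claimed.

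For uniqueness, take two orbits with parameter $\varepsilon_0$. As $b\downarrow0$, the first point at which each of them equals $\phi_--b$ tends to $-\infty$. Translate these points to $0$. For small $b$, both orbits then give solutions of (12) with $\|w\|_X<r$. They therefore agree on $(-\infty,0]$, and hence everywhere. ∎

## 5. Proof of the theorem

**Existence.** Let

$$
S=\{\varepsilon\ge0:\ \phi_\varepsilon\text{ is bounded}\}.
$$

By Lemma 4, $S$ is nonempty. By Lemma 3, $0\notin S$.

The set $S$ is closed. Indeed, if $\varepsilon_0\notin S$, then $|\phi_{\varepsilon_0}(x)|>\max(\phi_-,B\varepsilon_0)$ at some $x$. By Lemma 6, this inequality persists for nearby $\varepsilon$. By (9), those $\varepsilon$ are not in $S$.

Thus $\varepsilon_*=\min S$ exists and is positive. By Lemma 3, $\phi_{\varepsilon_*}$ belongs to $C_b^3(\mathbb R)$ and tends to $\phi_+$ or $\phi_c$ at $+\infty$.

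Suppose that the limit is $\phi_c$. Since $h>0$ on $(\phi_+,\phi_c)$, the energy tends to $-W(\phi_c)<-W(\phi_+)$. So, for $\varepsilon=\varepsilon_*$ and some large $x_0$,

$$
\phi_\varepsilon(x_0)>\phi_+,\qquad E_\varepsilon(x_0)<-W(\phi_+).
$$

By Lemma 6, both inequalities also hold for some $\varepsilon\in(0,\varepsilon_*)$. For this $\varepsilon$ and every $x\ge x_0$ in the interval of existence, Lemma 1 gives

$$
W(\phi_\varepsilon(x))\ge-E_\varepsilon(x)\ge-E_\varepsilon(x_0)>W(\phi_+).
$$

Hence $\phi_\varepsilon$ cannot reach $\phi_+$ after $x_0$, and it remains in $(\phi_+,\phi_-)$ from then on. This gives $\varepsilon\in S$, contradicting the minimality of $\varepsilon_*$.

Therefore $\phi_{\varepsilon_*}(+\infty)=\phi_+$. With $\tau=\varepsilon_*^{-2/\alpha}$, the function $\xi\mapsto\phi_{\varepsilon_*}(\xi/\sqrt\tau)$ belongs to $C_b^3(\mathbb R)$ and solves (1).

**Uniqueness.** Let $\tau>0$, and let $\phi\in C_b^3(\mathbb R)$ solve (1). Applying (5) to $\phi$ and then to $\phi'$ shows that $\phi',\phi''\to0$ at $-\infty$. Also, $\phi$ takes values below $\phi_-$. After rescaling, it is therefore an orbit with $\varepsilon=\tau^{-\alpha/2}$. By Lemma 6, it is unique up to translation. ∎
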